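\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{Problem}{Problem}
\newtheorem{Maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Fp}{\mathbb{F}_p}
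\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Ramification of Cohen-Macaulay integral extensions]{\'Etale depth and the ramification of Cohen-Macaulay integral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Big Cohen-Macaulay algebra, branch locus, \'etale depth, perfectoid ring, pure extension}

\begin{abstract}
Let $R$ be an excellent normal local domain of mixed characteristic. We determine the primes at which every Cohen-Macaulay integral extension of $R$ with perfectoid completion must ramify: away from $p$, they are those at which the shifted constant sheaf $\Fp$ is not perverse. In particular, if $R[1/p]$ is locally a complete intersection, then $R$ has a balanced big Cohen-Macaulay algebra that is integral over $R$ and ind-\'etale over $R[1/p]$. For complete $R$, any hypersurface of the generic fibre containing its singular locus can serve as branch locus when $\dim R\le4$, and this fails in every higher dimension. These results come from an exact formula for the depth of such extensions. We also prove that if $R$ is complete with perfect residue field and $R[1/p]$ is regular, then the maximal extension unramified outside $p$ is pure in the absolute integral closure.
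\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(R,\fm)$ be an excellent local domain of mixed characteristic $(0,p)$ and dimension $d$, with absolute integral closure $R^+$. By an \emph{extension} of $R$ we mean a normal domain $T$ with $R\subset T\subset R^+$. We call $T$ \emph{perfectoid} if its $p$-adic completion is integral perfectoid, and \emph{Cohen-Macaulay} if every system of parameters $p,x_2,\ldots,x_d$ of $R$ is a regular sequence on $T$.

Suppose that $R$ is complete with perfect residue field. Building on Andr\'e's work \cite{An}, Nakazato and Shimomoto \cite[Main Theorem 1]{NS} found a nonzero $g\in R$ and a perfectoid extension that is ind-\'etale over $R[\frac1{pg}]$ and $(pg)^{\frac1{p^\infty}}$-almost Cohen-Macaulay; see \cite{IS} for another almost Cohen-Macaulay extension. Bhatt \cite{Bh} proved that $R^+$ itself is Cohen-Macaulay. The first theorem controls the ramification but holds only in the almost sense. The second is exact, but its ring is ramified everywhere. This leads to the following question.

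\begin{question}\label{Q}
Where must a Cohen-Macaulay perfectoid extension of $R$ ramify?
\end{question}

\subsection{Main results on commutative algebra}

The answer is topological. The \emph{\'etale depth} of a ring $S$ at a prime $\fP$ is
$$
e(S,\fP):=\inf\{i\mid H^i_{\fP}(\Spec S_\fP^{sh},\Fp)\neq0\}\in\mathbb N\cup\{\infty\}.
$$
We call a prime $\fq\not\ni p$ of $R$ \emph{admissible} if $e(R,\fp)\ge\hgt\fp$ for all primes $\fp\subset\fq$. This says that $\Fp[\hgt\fq]$ is perverse on $\Spec R_\fq$. It holds if $R_\fq$ is a complete intersection, or is normal of dimension at most $2$. Our first result is proved in \S\ref{SecApp}.

\begin{Maintheorem}\label{M1}
Let $R$ be an excellent normal local domain of mixed characteristic and dimension $d$, and let $\Sigma$ be a finite set of primes of $R[\frac1p]$.
\begin{enumerate}
\item There is a Cohen-Macaulay perfectoid extension that is ind-\'etale over $R_\fq$ for all $\fq\in\Sigma$ if and only if every $\fq\in\Sigma$ is admissible.
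\item There is one that is ind-\'etale over $R[\frac1p]$ if and only if every prime of $R[\frac1p]$ is admissible. This holds if $d\le3$ or if $R[\frac1p]$ is locally a complete intersection. In these two cases the extension is a balanced big Cohen-Macaulay algebra, without any completion.
\item Let $R$ be complete with $d\le4$, and let $0\ne g\in R$. There is one that is ind-\'etale over $R[\frac1{pg}]$ if and only if every prime of $R[\frac1{pg}]$ is admissible. For every $d\ge5$ this is false, even if $R[\frac1{pg}]$ is \'etale over a Noether normalization.
\item Let $R$ be complete, of any dimension and not necessarily normal, and let $R_\fq$ be regular for all $\fq\in\Sigma$. Then there are a nonzero $g\in R$ outside every $\fq\in\Sigma$ and a Cohen-Macaulay perfectoid extension $T$ that is ind-\'etale over $R[\frac1{pg}]$ and contains compatible $p$-power roots of $p$ and $g$. Moreover, $H^d_\fm(T)\to H^d_\fm(R^+)$ is injective.
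\end{enumerate}
In (1)--(3), admissibility is already necessary for the existence of a $(p)^{\frac1{p^\infty}}$-almost Cohen-Macaulay perfectoid extension with the stated ramification.
\end{Maintheorem}

Part (1) answers Question \ref{Q}, and part (4) implies \cite[Main Theorem 1]{NS}. Part (2) says exactly when the element $g$ can be dispensed with. In \cite{NS}, the element $g$ is only required to cut out the branch locus of a Noether normalization. By (3), an arbitrary such $g$ can be kept when ``almost'' is removed precisely up to dimension $4$.

For a regular generic fibre, much more than the Cohen-Macaulay property descends from $R^+$; see Theorem \ref{pure}.

\begin{Maintheorem}\label{M2}
Let $R$ be a complete normal local domain of mixed characteristic with perfect residue field, such that $R[\frac1p]$ is regular. Let $T$ be the integral closure of $R$ in the maximal \'etale extension of $R[\frac1p]$. Then $T\to R^+$ is pure. In particular, $IR^+\cap T=I$ for every ideal $I\subset T$.
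\end{Maintheorem}

Thus the plus closure of every ideal of such a ring $R$ is computed by finite extensions that are \'etale after inverting $p$, and $R$ is a splinter as soon as these extensions split.

\subsection{Main result on the depth of perfectoid extensions}

Main Theorem \ref{M1} is deduced from the following formula; see Theorem \ref{depth}.

\begin{Maintheorem}\label{M3}
Let $R$ be an excellent local domain of mixed characteristic and let $T$ be a perfectoid extension. Then
$$
\inf\{i\mid H^i_\fm(T)\ne0\}=\min_{\fP\in\Spec T}\big(e(T,\fP)+\dim T/\fP\big).
$$
The least $i$ for which $H^i_\fm(T)$ is not $(p)^{\frac1{p^\infty}}$-almost zero is the same minimum taken over the primes $\fP\not\ni p$.
\end{Maintheorem}

The link between perversity and the Cohen-Macaulay property is not new. In characteristic $p$ it is developed in \cite{BBLSZ}. For schemes of finite type over a $p$-adic valuation ring, the perverse left exactness of the $p$-adic Riemann-Hilbert functor is due to Bhatt and Lurie; see \cite[\S3]{Bh} and \cite[\S3]{BMP}. The inequality $\ge$ above should be regarded as a local version of that result. We prove both inequalities without the Riemann-Hilbert functor. The ingredients of the paper are as follows.
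\begin{enumerate}
\item[$\bullet$] A Cousin-type filtration that builds $T/(p)$ from the rings $(R/x)^+$ for $x\in\Spec R$.
\item[$\bullet$] Perturbation of equations to \'etale ones. The polynomial $Y^{p^2}-pY-b$ goes back to Faltings and is used in \cite{Sh}; similar devices appear in \cite{Ke} and \cite{Ac}.
\item[$\bullet$] A version of Artin's good neighborhoods that also controls the boundary, and Hoobler's theorem on semilocal rings \cite{Ho}.
\item[$\bullet$] A Frobenius fixed point argument in the spirit of the equational lemma of \cite{HH}.
\end{enumerate}

In \S\ref{SecNot} we fix notation and state the results that we quote, and \S\ref{SecPre} contains two lemmas of commutative algebra. The depth formula is proved in \S\ref{SecDepth}. In \S\ref{SecLC} we construct hypersurfaces with locally contractible complement. Main Theorems \ref{M1} and \ref{M2} are proved in \S\ref{SecApp} and \S\ref{SecPure}, each of which ends with a problem that we leave open.

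\textbf{Caution}: Bhatt's theorem is an input to our arguments. We do not give a new proof of it.

\section{Notation and conventions}\label{SecNot}

\subsection{Extensions}
Throughout, $(R,\fm)$ is an excellent local domain of mixed characteristic and dimension $d$. Cohomology with finite coefficients is \'etale cohomology, and \emph{ind-\'etale} means a filtered colimit of finite \'etale algebras. In an extension $T$, the element $p$ lies in the Jacobson radical. Since $R$ is universally catenary, $\hgt\fP+\dim T/\fP=d$ for every prime $\fP$ of $T$.

By \cite[Lemmas 3.9 and 3.10]{BMS}, $T$ is perfectoid if and only if there is $\varpi\in T$ with $\varpi^pT=pT$ such that the Frobenius map $T/(\varpi)\to T/(p)$ is bijective. This condition passes to $T\otimes_RR_\fq$ for $\fq\ni p$. A perfectoid extension contains elements $\varpi_j$ with $\varpi_j^{p^j}T=pT$, and they generate $(p)^{\frac1{p^\infty}}:=\sqrt{pT}$.

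If $R[\frac1{pg}]$ is normal, $T_g$ denotes the integral closure of $R$ in the maximal \'etale extension of $R[\frac1{pg}]$. Thus $T_1$ is the ring of Main Theorem \ref{M2}. We define $T_\Sigma$ in the same way from the semilocalization $R_\Sigma$ at a nonempty finite set $\Sigma\subset\Spec R[\frac1p]$. A normal domain with a simply connected localization is simply connected. Hence $T_g[\frac1p]$ and $T_\Sigma[\frac1p]$ are simply connected.

\subsection{Depth and \'etale depth}\label{subdepth}
Let $I\subset T$ be one of the flat idempotent ideals $T$, $(p)^{\frac1{p^\infty}}$ and $(g)^{\frac1{p^\infty}}$. Since local cohomology is $p$-power torsion, we have
$$
\depth^IT:=\inf\{i\mid IH^i_\fm(T)\ne0\}=1+\inf\{i\mid IH^i_\fm(T/(p))\ne0\}.
$$
We omit $I$ when $I=T$. A sequence is $I$-almost regular on $T$ exactly when it is weakly regular on the module $I$. We call $T$ \emph{$I$-almost Cohen-Macaulay} if this holds for every system of parameters $p,x_2,\ldots,x_d$. The usual requirement $I\not\subset\fm T$ is automatic, as one sees from a rank one valuation centered on $\fm$.

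If one system of parameters is $I$-almost regular, then $\depth^IT\ge d$. For the converse we use \cite[Corollary 2.8]{Bh}:
\begin{enumerate}
\item[$(\ast)$] Let $M$ be a module over a catenary equidimensional Noetherian local ring. If $H^i_\fq(M_\fq)=0$ for all primes $\fq$ and all $i<\hgt\fq$, then every system of parameters is weakly regular on $M$.
\end{enumerate}

\'Etale depth is unchanged by ind-\'etale maps. At a nonzero prime of a normal domain it is at least $2$, because the punctured spectrum of the strict henselization is connected. If $R_\fq$ is a complete intersection, then $e(R,\fq)\ge\hgt\fq$ by \cite[Theorem 1.1.2]{CS}. If $R_\fq$ is regular and $p\notin\fq$, then $e(R,\fq)=2\hgt\fq$ by absolute purity \cite[XIX]{SGA4}.

\subsection{Quoted results}
\begin{enumerate}
\item[(Q1)] (\cite[Theorem 1.1]{Bh}, \cite{HH}) Let $D$ be an excellent local domain of residue characteristic $p$. Every system of parameters of $D/(p)$ is regular on $D^+/(p)$.

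\item[(Q2)] (\cite[Proposition 8.10]{BS}) The cohomology of the structure sheaf on the $p$-complete arc site of a perfectoid ring $S$ is $S$, in degree $0$. Integral maps that are surjective on spectra give arc covers after $p$-adic completion.

\item[(Q3)] (\cite[Theorem 2.2.7]{CS} and the Artin-Schreier sequence) Let $S$ be a $p$-torsion free, $p$-henselian ring with perfectoid completion and compatible $p$-power roots of $p$. Let $S^\flat$ be the tilt and $t=p^\flat$. Then $R\Gamma(\Spec S[\frac1p],\Fp)$ is the complex $S^\flat[\frac1t]\to S^\flat[\frac1t]$, $a\mapsto a^p-a$, in degrees $0$ and $1$.

\item[(Q4)] (Smooth and proper base change, \cite[VII]{Gi}, \cite{HHW}) For a quasi-compact open $U\subset Y$ and a geometric point $y$ of $Y$, write $U_{(y)}$ for the preimage of $U$ in the strict localization $Y_{(y)}$. Let $Y'\to Y$ be a pro-smooth map of $\QQ$-schemes, $U'$ the preimage of $U$, and $y'$ a point over $y$. Then $U'_{(y')}$ and $U_{(y)}$ have the same torsors under finite groups and the same $\Fp$-cohomology. By Popescu's theorem, this applies to regular maps of Noetherian rings.

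Let $B$ be strictly local, and let $\mathscr S$ be an \'etale stack in groupoids on $\PP^1_B$ whose stalks have finite automorphism groups. Then the sections of $\mathscr S$ are the same as those of its restriction to the closed fibre.

\item[(Q5)] (\cite[XIII, 4.3 and 4.4]{SGA1}, \cite[Th.\ finitude, Appendice]{SGA412}) Let $U$ be a connected quasi-compact separated $\QQ$-scheme. Let $f:C\to U$ be the complement of finitely many disjoint sections of $\PP^1_U$, and suppose that $f$ has a section. Then $1\to\pi_1(C_{\bar u})\to\pi_1(C)\to\pi_1(U)\to1$ is exact, and $Rf_*$ of a finite locally constant sheaf commutes with base change.

\item[(Q6)] (\cite[Theorem 2]{Ho}) For a connected semilocal $\QQ$-algebra $S$, every class in $H^i(\Spec S,\Fp)$ with $i>0$ is killed by a finite \'etale cover.
\end{enumerate}

\section{Preliminary lemmas}\label{SecPre}

\subsection{Absolute integral closures modulo $p$}

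\begin{lemma}\label{aic}
Let $(D,\fm)$ be an excellent local domain of residue characteristic $p$. Put $M=D^+/(p)$ and $G=\operatorname{Aut}(D^+/D)$.
\begin{enumerate}
\item We have $\bigcap_s\fm^sM=0$. Elements of $D$ outside the minimal primes of $pD$ are regular on $M$. If $p\ne0$ in $D$, then no nonzero element of $M$ is killed by all $p^{1/p^j}$.
\item If $E$ is a nonzero discrete $\Fp[G]$-module, then $(E\otimes_{\Fp}M)^G\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $b\in\bigcap_s(p,\fm^s)D^+$, and let $D'$ be a finite normal extension containing $b$. Then $b$ lies in the integral closure of $(p,\fm^s)D'$ for all $s$. By \cite[\S6.8]{SH} it lies in the integral closure of $pD'$, which is $pD'$. The other assertions are clear if $p=0$. If $p\neq0$, they hold because divisibility by $p$ in $D^+$ is tested by the rank one valuations lying over the minimal primes of $pD$.

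(2): Invariants commute with localization over $D$. If $p=0$, we pass to the fraction field and apply Hilbert's Theorem 90.

Otherwise, let $V$ be the localization of the normalization of $D$ at a height one prime containing $p$. The $G$-module $V^+/(p)$ is a direct factor of a localization of $M$. It is coinduced from the module $(V^h)^+/(p)$ over the decomposition group. So we may replace $D$ by $V^h$. The wild inertia group is a normal pro-$p$ subgroup. Hence $E$ has a nonzero finite submodule $E_0$ on which the action factors through the Galois group $H$ of a finite tame extension $V'$ of $V^h$. By Noether's normal basis theorem, $V'/(p)$ is free over $(V^h/(p))[H]$. Therefore $(E_0\otimes V'/(p))^H\ne0$. Finally, $V'/(p)$ embeds in $(V^h)^+/(p)$.
\end{proof}

\subsection{General projections}
Let $V$ be a complete discrete valuation ring with uniformizer $p$, and let $P=V[[z_1,\ldots,z_N]]$. The ring $P[\frac1p]$ is Jacobson, and its maximal ideals have residue fields finite over $V[\frac1p]$.

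\begin{lemma}\label{proj}
Let $Z$ be a reduced, $p$-torsion free, equidimensional quotient of $P$, and let $p,y^0_1,\ldots,y^0_n\in\fm_P$ map to a system of parameters of $Z$. Let $\Sigma$ be a finite set of closed points of $\Spec P[\frac1p]$, none of which is a singular point of $\Spec Z$. Then there are $y_i\equiv y_i^0 \pmod p$ such that the finite map $V[[y_1,\ldots,y_n]]\to Z$ is \'etale over the image of $\Sigma$.
\end{lemma}

\begin{proof}
Choose a finite extension $V'$ of $V$ such that each $s\in\Sigma$ is given by a map $P\to V'$, $z_j\mapsto s_j$. With indeterminates $c=(c_{ij})$, put $Z'=Z\otimes_VV'$ and
$$
f_i=y_i^0-y_i^0(s)+\sum_jc_{ij}(z_j-s_j),\qquad D_s=Z'[[c]]/(f_1,\ldots,f_n).
$$
Then $D_s$ is finite over $V'[[c]]$. We claim that its generic fibre is reduced. The ring $D_s$ is a regular base change of $Z'[c]/(f)$. Away from $s$, the generic fibre of the latter over $V'$ is an affine bundle over an open subset of the reduced scheme $\Spec Z'[\frac1p]$. This proves the claim away from $s$. If $s\in\Spec Z$, one point remains, namely the prime $(z-s)$ of $Z'[[c]]$. The local ring there is regular of dimension $n$, and the $f_i$ are $n$ generic vectors of its cotangent space. So they generate its maximal ideal, and the claim follows.

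As we are in characteristic zero, $\Omega_{D_s/V'[[c]]}$ is killed by some nonzero $F_s\in V'[[c]]$. Choose values $c_{ij}\in pV$ at which no $F_s$ vanishes, and put $y_i=y_i^0+\sum_jc_{ij}z_j$. Then $Z$ is unramified over the image of each $s$. It is torsion free over the normal domain $V[[y]]$, so it is \'etale there.
\end{proof}

\section{The depth formula for perfectoid extensions}\label{SecDepth}

$\bf{Notation}$: Let $X=\Spec R$. For $x\in X$, put
$$
M_x=(R/x)^+/(p),\qquad G_x=\operatorname{Aut}_R((R/x)^+),\qquad\delta(x)=\dim R/(x,p).
$$
For an integral $R$-algebra $B$ with structure map $\pi:\Spec B\to X$, put
$$
E^i_x(B)=H^i_{\bar x}(X_{(\bar x)},\pi_*\Fp).
$$
This is a discrete $G_x$-module. We write $C(\,\cdot\,,\cdot\,)$ for locally constant functions.

\subsection{Standard algebras}

\begin{definition}
An $R$-algebra is \emph{standard} if it is the integral closure of $R$ in a product $\prod_{s\in S}F_s$ of algebraically closed fields over $R$.
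\end{definition}

Every integral $R$-algebra has a map to a standard algebra that is surjective on spectra: use the algebraic closures of all its residue fields. A standard algebra $B$ is the product of a perfect $\Fp$-algebra and a $p$-torsion free ring $B_0$ for which the Frobenius map $B_0/(p^{1/p})\to B_0/(p)$ is bijective. So its derived $p$-adic completion is perfectoid.

For a closed set $Z\subset X$, let $\Gamma_ZB$ be the submodule of elements supported in $Z$. It is the direct factor of $B$ belonging to the fields $F_s$ that lie over $Z$. Put
$$
\Gamma_xB=\Gamma_{V(x)}B,\qquad \gr_xB=\Gamma_xB\Big/\bigcup_{Z\subsetneq V(x)}\Gamma_ZB.
$$
These are functorial in $B$. The assignment $Z\mapsto\Gamma_ZB$ turns finite unions into sums and preserves finite intersections. So the filtration of $B$ by dimension of support has graded pieces $\bigoplus_{\dim R/y=c}\gr_yB$ for $0\le c\le d$. The same holds for $\Gamma_xB$ and for $B/\Gamma_xB$, with $y$ restricted to $V(x)$ and to its complement respectively.

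\begin{lemma}\label{std}
Let $B$ be standard and let $x\in X$.
\begin{enumerate}
\item We have $E_x^i(B)=0$ for $i>0$, and $E^0_x(B)$ is a coinduced $G_x$-module.
\item The ring $\gr_xB$ is a reduced torsion free $R/x$-algebra, and there is a natural isomorphism $\gr_xB/(p)\cong(E^0_x(B)\otimes_{\Fp}M_x)^{G_x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connected components of $\Spec B$ form the space $\beta S$ of ultrafilters on $S$. The ring of the component $\sigma$ is the integral closure of $R$ in the corresponding ultraproduct of the $F_s$. So it is isomorphic to $(R/\rho(\sigma))^+$ for some $\rho(\sigma)\in X$. The preimage of a closed set under $\rho:\beta S\to X$ is open and closed.

The strict henselizations of $(R/y)^+$ are domains with algebraically closed fraction field. So on $\Spec(R/y)^+$, the sheaf $\Fp$ is the derived direct image of its restriction to the generic point. Hence $E_x^i((R/y)^+)=0$ unless $y=x$ and $i=0$. In that case it consists of all locally constant functions on the geometric fibre.

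Now $E^i_x(B)$ is a module over $C(\beta S,\Fp)$ whose stalks are these groups. So it vanishes for $i>0$. To describe $E^0_x(B)$, let $\Pi=\Hom_R(B,(R/x)^+)$ be the geometric fibre over $x$. Let $\Pi_x\subset\Pi$ be the part over $\rho^{-1}(x)$. It is also the part over $\rho^{-1}(V(x))$, so it is open and closed. Then $E^0_x(B)=C(\Pi_x,\Fp)$, regarded as the functions on $\Pi$ supported in $\Pi_x$. The group $G_x$ acts freely on $\Pi_x$ with quotient $\rho^{-1}(x)$. A free profinite action has a continuous section, so $\Pi_x\cong G_x\times\rho^{-1}(x)$. This proves (1).

The ring $\gr_xB$ is the quotient of $B$ belonging to the closed set $\rho^{-1}(x)$. Evaluation gives a natural map
$$
\gr_xB\to C(\Pi_x,(R/x)^+)^{G_x}\cong C(\rho^{-1}(x),(R/x)^+).
$$
It is bijective on the stalks over $\rho^{-1}(x)$, hence bijective. Reducing modulo $p$ gives (2).
\end{proof}

\subsection{Proof of the formula}
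Let $T$ be a perfectoid extension. The usual inductive construction gives a cosimplicial $T$-algebra $B^\bullet$ with standard terms that is a hypercover of $T$ for integral surjections. Put $K=\operatorname{Cone}(p:B^\bullet\to B^\bullet)$, and define $\Gamma_xK$ and $\gr_xK$ termwise. These are complexes of $T$-modules. By (Q2),
\begin{equation}\label{descent}
K\simeq T/(p).
\end{equation}
By cohomological descent for integral surjections and Lemma \ref{std} (1), the complex $E^0_x(B^\bullet)$ has cohomology groups $E^i_x(T)$. The group $E^i_x(T)$ consists of the sections of a sheaf on a profinite set, whose stalks are the groups $H^i_\fP(\Spec T_\fP^{sh},\Fp)$ for $\fP$ over $x$. So its first nonzero degree is
$$
e(x):=\min_{\fP\cap R=x}e(T,\fP).
$$
Put $n(x)=e(x)+\dim R/x$. Put $a(x)=e(x)$ if $p\notin x$, and $a(x)=e(x)-1$ if $p\in x$. In both cases $a(x)+\delta(x)=n(x)-1$.

\begin{lemma}\label{pieces}
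The complex $\gr_xK$ is killed by $\sqrt{xT}$. We have $H^i(\gr_xK)=0$ for $i<a(x)$, and $H^i_\fm(\gr_xK)=0$ for $i<n(x)-1$. If $e(x)<\infty$ and $E=E_x^{e(x)}(T)$, then
$$
H^{a(x)}(\gr_xK)=(E\otimes M_x)^{G_x},\qquad H_\fm^{n(x)-1}(\gr_xK)=\big(E\otimes H_\fm^{\delta(x)}(M_x)\big)^{G_x}.
$$
\end{lemma}

\begin{proof}
The first assertion holds because each $\gr_xB^j$ is a reduced $R/x$-algebra. For a discrete $(R/(p))[G_x]$-module $M$, put $\Psi(M)=(E^0_x(B^\bullet)\otimes M)^{G_x}$. By Lemma \ref{std} (1), $\Psi$ is exact and computes $R\Gamma(G_x,E_x^0(B^\bullet)\otimes M)$. So $\Psi(M)$ has no cohomology below degree $e(x)$, and its cohomology in that degree is $(E\otimes M)^{G_x}$. Since $\Psi$ commutes with localization, (Q1) gives
$$
R\Gamma_\fm\Psi(M_x)=\Psi\big(H_\fm^{\delta(x)}(M_x)\big)[-\delta(x)].
$$
Finally, Lemma \ref{std} (2) shows that $\gr_xK\simeq\Psi(M_x)$ if $p\notin x$, and that $\gr_xK=\Psi(M_x)\oplus\Psi(M_x)[1]$ if $p\in x$.
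\end{proof}

The next lemma shows that the contribution of $x$ cannot be cancelled by its specializations.

\begin{lemma}\label{nonvan}
If $e(x)<\infty$, then $H_\fm^{n(x)-1}(\Gamma_xK)\ne0$. If moreover $p\notin x$, then this module is not killed by $(p)^{\frac1{p^\infty}}$.
\end{lemma}

\begin{proof}
Write $a=a(x)$ and $\delta=\delta(x)$. By Lemma \ref{aic} (2), there is a nonzero element $b$ of $(E\otimes M_x)^{G_x}=H^a(\gr_xK)$.

We first choose $\varpi\in T$ with $\varpi^2b\ne0$. If $p\in x$, take $\varpi=1$. If $p\notin x$, note that $T$ acts on $E\otimes M_x$ through the ring $C(\Hom_R(T,(R/x)^+),(R/x)^+)$. In this ring $\varpi_j$ is a unit multiple of the constant $p^{1/p^j}$. By Lemma \ref{aic} (1) we may take $\varpi=\varpi_j$ for $j$ large.

Let $K'$ be the kernel of $\Gamma_xK\to\gr_xK$, and let $\mathcal S\subset R$ be the complement of the union of the minimal primes of $(x,p)$. The complex $K'$ is filtered by the $\gr_yK$ with $y\supsetneq x$, and the cohomology of $\gr_yK$ is killed by $(y,p)$. So $\mathcal S^{-1}\gr_yK$ is acyclic unless $p\notin x$ and $y$ is a minimal prime of $(x,p)$. These $y$ all occur in one step of the filtration, and $\varpi$ kills $\gr_yK$ for them. Hence $\varpi$ kills the cohomology of $\mathcal S^{-1}K'$. Therefore $f\varpi b$ lifts to some $\tilde b\in H^a(\Gamma_xK)$ for a suitable $f\in\mathcal S$. By Lemma \ref{aic} (1), $f\varpi^2b\ne0$.

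Choose $u_1,\ldots,u_\delta\in R$ forming a system of parameters of $R/(x,p)$. For a complex $N$ with cohomology supported in $V(x,p)$, the \v Cech complex on the $u_i$ computes $R\Gamma_\fm N$. This gives natural maps
$$
\theta_s:H^i(N)\to H_\fm^{i+\delta}(N),\qquad m\mapsto[m/(u_1\cdots u_\delta)^s].
$$
For $N=M_x$, the kernel of $\theta_s$ is $(u_1^s,\ldots,u_\delta^s)M_x$ by (Q1). These kernels intersect in zero by Lemma \ref{aic} (1). So $\theta_s(f\varpi^2b)$ is nonzero in $E\otimes H^\delta_\fm(M_x)$ for large $s$. It is the image of $\varpi\theta_s(\tilde b)$, which is therefore nonzero.
\end{proof}

\begin{theorem}[Depth formula]\label{depth}
Let $T$ be a perfectoid extension of $R$, and let $I$ be $T$ or $(p)^{\frac1{p^\infty}}$. Then
$$
\depth^IT=\min_{\fP\not\supset I}\big(e(T,\fP)+\dim T/\fP\big).
$$
If $0\neq g\in R$ has compatible $p$-power roots in $T$, then the inequality $\ge$ holds for $I=(g)^{\frac1{p^\infty}}$.
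\end{theorem}

\begin{proof}
Let $n$ be the right-hand side. It is the minimum of $n(x)$ over the points $x$ with $I\not\subset\sqrt{xT}$. By Lemma \ref{pieces}, $I$ kills $H^i_\fm(\gr_yK)$ for all $y\in X$ and $i<n-1$. As $I=I^2$, it also kills $H^i_\fm(K)$ and each $H^i_\fm(K/\Gamma_xK)$ for $i<n-1$. By \eqref{descent}, $\depth^IT\ge n$.

Now let $I$ be $T$ or $(p)^{\frac1{p^\infty}}$, and let $x$ attain the minimum. The kernel of $H_\fm^{n-1}(\Gamma_xK)\to H_\fm^{n-1}(K)$ is a quotient of $H_\fm^{n-2}(K/\Gamma_xK)$, so it is killed by $I$. The source is not killed by $I$, by Lemma \ref{nonvan}. Hence $IH_\fm^{n-1}(K)\ne0$.
\end{proof}

\begin{corollary}\label{crit}
Let $T$ and $I$ be as in Theorem \ref{depth}.
\begin{enumerate}
\item If $e(T,\fP)\ge\hgt\fP$ for all $\fP\not\supset I$, then $T$ is $I$-almost Cohen-Macaulay. The converse holds for $I=T$ and $I=(p)^{\frac1{p^\infty}}$, even if only one system of parameters is assumed to be $I$-almost regular.
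\item If $e(T,\fP)>\hgt\fP$ for all $\fP\ne0$, then $H^d_\fm(T)\to H^d_\fm(R^+)$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): Apply the theorem over $R_\fq$ for every $\fq\ni p$, and then apply $(\ast)$ to the $R/(p)$-module $I/pI$. The converse is immediate from the theorem.

(2): Here $n(x)>d$ for $x\ne0$. So $H_\fm^{d-1}(T/(p))$ embeds in $H_\fm^{d-1}(\gr_0K)$. The latter consists of the equivariant locally constant maps $\Hom_R(T,R^+)\to H_\fm^{d-1}(R^+/(p))$. All embeddings of $T$ are conjugate, so $H_\fm^{d-1}(T/(p))\to H_\fm^{d-1}(R^+/(p))$ is injective. This is the map induced on the submodules of $H_\fm^d$ killed by $p$, and the assertion follows.
\end{proof}

\subsection{Extensions with simply connected generic fibre}
Covers that are \'etale away from $p$ remove every contribution of the special fibre to the formula.

\begin{proposition}\label{sc}
Let $T$ be an extension such that $T[\frac1p]$ is simply connected. Then $T$ is perfectoid, and $e(T,\fP)=\infty$ for every $\fP\ni p$. Consequently, the following are equivalent:
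\begin{enumerate}
\item $T$ is Cohen-Macaulay;
\item $T$ is $(p)^{\frac1{p^\infty}}$-almost Cohen-Macaulay;
\item $e(T,\fP)\ge\hgt\fP$ for every $\fP\not\ni p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $T$ contains compatible $p$-power roots of $p$. Let $h\in T[Y]$ be monic of positive degree, and let $b\in T$. The monic polynomial $f=h^{p^2}-pY-b$ has derivative $-p(1-ph^{p^2-1}h')$. Since $p$ lies in the Jacobson radical of $T[Y]/(f)$, this algebra is finite \'etale after inverting $p$. So $f$ has a root $y$ in $T[\frac1p]$, and $y\in T$ by normality.

Taking $h=Y$ shows that the Frobenius map $T/(p^{1/p})\to T/(p)$ is surjective. It is injective by normality, so $T$ is perfectoid. Taking $b=0$ gives $h(y)\in\varpi T$, where $\varpi=p^{1/p^2}$. Thus every monic polynomial over $T/(\varpi)$ splits. The local rings of $T/(\varpi)$ inherit this property and are strictly henselian \cite[Tag 0DCK]{St}.

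Let $\fP\ni p$ and put $S=T^{sh}_\fP$. Then $S$ has perfectoid completion, and
$$
S^\flat/(t^{1/p^2})=S/(\varpi)=T_\fP/(\varpi).
$$
Applying powers of Frobenius, we see that monic polynomials split over $S^\flat/(t^N)$ for every $N$. Given $a\in S^\flat$ and $j\ge0$, choose $z\in S^\flat$ with $z^p-t^{(p-1)j}z\equiv a\pmod{t^{pj+1}}$. Then $w=z/t^j$ satisfies $w^p-w\equiv a/t^{pj}$ modulo $tS^\flat$. The map $w\mapsto w^p-w$ is bijective on $tS^\flat$ by completeness, so it is surjective on $S^\flat[\frac1t]$. Since $S$ is a domain, (Q3) gives $R\Gamma(\Spec S[\frac1p],\Fp)=\Fp$.

Hence the sheaf $\Fp$ on $\Spec T$ is the derived direct image of its restriction to $\Spec T[\frac1p]$. So $e(T,\fP)=\infty$ for all $\fP\ni p$. The equivalences follow from Corollary \ref{crit}.
\end{proof}

\section{Hypersurfaces with locally contractible complement}\label{SecLC}

This section is needed only for Main Theorem \ref{M1} (4).

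\begin{definition}
A scheme is \emph{contractible} if it is nonempty, connected, simply connected, and has no $\Fp$-cohomology in positive degrees. A quasi-compact open subset $U$ of a normal $\QQ$-scheme $Y$ is \emph{locally contractible in $Y$} if $U_{(y)}$ is contractible for every geometric point $y$ of $Y$.
\end{definition}

\begin{lemma}\label{lc}
Let $U$ be locally contractible in $Y$.
\begin{enumerate}
\item This remains true after pro-smooth base change.
\item The normalization of $Y$ in a finite \'etale cover of $U$ is finite \'etale over $Y$.
\item The \'etale depth is infinite at every point of $Y\setminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is (Q4). For (2), the cover splits over each $U_{(y)}$, hence \'etale locally on $Y$, and normalization commutes with \'etale base change. For (3), the sheaf $\Fp$ is the derived direct image of its restriction to $U$.
\end{proof}

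The next proposition is the inductive step. Its first half follows the familiar method of Harbater and Katz-Gabber for extending a local cover to the projective line.

\begin{proposition}\label{line}
Let $B$ be an affine normal integral $\QQ$-scheme, and let $U$ be simply connected and locally contractible in $B$. Let $a_1,\ldots,a_r$, $r\geq1$, be functions on $B$ such that all $1-a_i$ and all $a_i-a_j$ with $i\ne j$ are invertible on $U$. Let $C'$ be the universal cover of $C=\mathbb A^1_U\setminus\bigcup_i\{z=a_i\}$. Then $C'$ is locally contractible in the normalization of $\mathbb A^1_B$ in $C'$.
\end{proposition}

\begin{proof}
The map $C\to U$ has the section $z=1$. By (Q5), the geometric fibres of $C'\to U$ are the universal covers of those of $C$, and $C'\times_UU_{(b)}$ is the universal cover of $C\times_UU_{(b)}$. So we may assume that $B$ is strictly local with closed point $b$, and consider only points over $b$. Then $U$ is contractible.

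Let $Y$ be the normalization of $\PP^1_B$ in $C'$, and put $\Xi=\{a_1(b),\ldots,a_r(b),\infty\}\subset\PP^1_b$. If $y'\in Y$ lies over $y\in\PP^1_b$, then $C'_{(y')}$ is a connected component of $C'\times_CC_{(y)}$. For $y\notin\Xi$, the scheme $C_{(y)}$ is contractible by (Q4), and hence $C'_{(y')}=C_{(y)}$ is contractible. It remains to treat $y=a_1(b)$, say.

\emph{Simple connectedness.} It suffices to show that every torsor $\mathcal E$ on $C_{(y)}$ under a finite group $G$ comes from $C$. Let $\mathscr S$ be the stack on $\PP^1_B$ that sends an \'etale $N\to\PP^1_B$ to the $G$-torsors on $N\times_{\PP^1_B}C$. Let $\mathscr S_b$ be its restriction to $\PP^1_b$. By the previous paragraph, $\mathscr S_b$ is the stack of $G$-torsors outside $\Xi$.

The torsor $\mathcal E$ is a section of $\mathscr S_b$ over the strict localization $D$ of $\PP^1_b$ at $y$. Over the generic point of $D$ it is an ordinary $G$-torsor. Since the residue characteristic is zero, it is induced from the Kummer torsor of $z-a_1(b)$ along some map $\mu_n\to G$. The Kummer torsor of $z-a_1$ gives, along the same map, a global section $\mathcal E_0$ of $\mathscr S$. We glue $\mathcal E$ on $D$ to $\mathcal E_0$ on $\PP^1_b\setminus\{y\}$ and obtain a global section of $\mathscr S_b$. By (Q4), it extends to a torsor on $C$ that restricts to $\mathcal E$.

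\emph{Acyclicity.} Let $j:C'\to Y$ be the inclusion, and let $Q$ be the cone of $\Fp\to Rj_*\Fp$. By normality $Q$ lies in degrees $\ge1$. Its restriction to $Y_b$ is supported over $\Xi$, which gives a profinite set of algebraically closed points. So it suffices to prove that $H^i(Y_b,Q)=H^i(Y,Q)$ vanishes for $i\ge1$. Universal covers of smooth affine curves are acyclic, so (Q5) gives $R\Gamma(C',\Fp)=R\Gamma(U,\Fp)=\Fp$. We are reduced to showing that $H^i(Y,\Fp)=H^i(Y_b,\Fp)$ vanishes for $i\ge2$.

Write $Y_b$ as a limit of finite $\PP^1_b$-schemes $Z$. Only $i=2$ needs an argument. The group $H^2(Z,\mu_p)$ has a basis indexed by the one-dimensional components of $Z$, and the transition maps are given by degrees. For every $N$, the map $Y\to\PP^1_B$ factors through $w\mapsto w^{p^N}+a_1$. Choose $p^N$ larger than the degrees of the components of $Z$ over $\PP^1_b$. Choose $Z'\to Z$ in the system such that $Z'$ maps to this Kummer cover. Each one-dimensional component of $Z'$ has degree divisible by $p^N$ over $\PP^1_b$, and hence by $p$ over its image in $Z$. So $H^2(Z,\mu_p)\to H^2(Z',\mu_p)$ is zero.
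\end{proof}

\begin{theorem}\label{artin}
Let $A=V[[z_1,\ldots,z_n]]$ with $V$ as in Lemma \ref{proj}. Let $0\ne h\in A$, and let $\Sigma$ be a finite set of closed points of $\Spec A[\frac1{ph}]$. Then there is a nonzero $g\in A$, vanishing at no point of $\Sigma$ and satisfying $V(ph)\subset V(pg)$, such that $\Spec T_g[\frac1{pg}]$ is locally contractible in $\Spec T_g[\frac1p]$. Here $T_g$ is formed over $A$.
\end{theorem}

\begin{proof}
We use induction on $n$. We may assume that $h$ is squarefree and prime to $p$. If $h$ is a unit, take $g=1$; this covers $n=0$.

Otherwise, choose coordinates in which $h$ is regular in the last variable, and perturb the others by applying Lemma \ref{proj} to $A/(h)$. By Weierstrass preparation we may then assume the following. We have $A=A'[[z]]$, the element $h$ is a distinguished polynomial over $A'$, and its discriminant $h'\neq0$ does not vanish on the image $\Sigma'$ of $\Sigma$. Apply the induction hypothesis to $h'$ and $\Sigma'$. This gives $g'\in A'$ and the extension $T'=T_{g'}$ of $A'$. Put $g=hg'$.

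The polynomial $h$ splits over $T'$, with roots $a_i$ in the maximal ideal. So Proposition \ref{line} applies to $B=\Spec T'[\frac1p]$ and $U=\Spec T'[\frac1{pg'}]$. Pull back its conclusion along the regular map $A'[z]\to A$ and pass to a connected component. We obtain the normalization $Y'$ of $\Spec A[\frac1p]$ in a connected pro-finite \'etale cover $U'$ of $\Spec A[\frac1{pg}]$. By Lemma \ref{lc} (1), $U'$ is locally contractible in $Y'$. By Lemma \ref{lc} (2), $\Spec T_g[\frac1p]$ is pro-\'etale over $Y'$, and Lemma \ref{lc} (1) completes the proof.
\end{proof}

\section{Applications of the depth formula}\label{SecApp}

\subsection{Constructions of Cohen-Macaulay extensions}

We first settle all the necessity statements in Main Theorem \ref{M1}.

\begin{proposition}\label{nec}
Let $T$ be a $(p)^{\frac1{p^\infty}}$-almost Cohen-Macaulay perfectoid extension that is ind-\'etale over $R_\fq$, where $p\notin\fq$. Then $\fq$ is admissible.
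\end{proposition}

\begin{proof}
For $\fP$ lying over $\fp\subset\fq$, Corollary \ref{crit} gives $e(R,\fp)=e(T,\fP)\ge\hgt\fp$.
\end{proof}

\begin{theorem}\label{finiteset}
Let $R$ be normal, and let $\Sigma$ be a nonempty finite set of admissible primes. Then $T_\Sigma$ is a Cohen-Macaulay perfectoid extension.
\end{theorem}

\begin{proof}
Put $T=T_\Sigma$ and $X'=\Spec R[\frac1p]$. We verify condition (3) of Proposition \ref{sc} for the primes over a point $x\in X'$. If $x$ is contained in a member of $\Sigma$, it holds by admissibility. Assume that it is not. We will show that $e(T,\fP)=\infty$ for all $\fP$ over $x$.

For $y\in X'$, the ring $T\otimes_RR_{\Sigma\cup\{y\}}$ is simply connected and is a filtered union of semilocal domains. By (Q6) it has no $\Fp$-cohomology in positive degrees. Give $X'$ the topology whose nonempty open sets are the Zariski open sets containing $\Sigma$. Then the derived direct image of $\Fp$ from the \'etale site of $T[\frac1p]$ to this space is the constant sheaf, by the computation of stalks just made. The space is irreducible, so
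$$
R\Gamma(U\times_XX_T,\Fp)=\Fp\quad\text{for every open $U\subset X'$ containing $\Sigma$},
$$
where $X_T=\Spec T$. Apply this to $X'\setminus V(x)$ and to the open sets that contain both $X'\setminus V(x)$ and $x$. Passing to the limit, we find that
\begin{equation}\label{glob}
R\Gamma\big(\Spec(T\otimes_Rk(x)),i^!\Fp\big)=0,
\end{equation}
where $i$ is the inclusion of $V(xT)$ in $X_T$.

We claim that the residue fields of $T$ over $x$ are algebraically closed. Choose $f\in x$ outside all members of $\Sigma$, and let $h\in T[Y]$ be monic. The coefficients of $h$ lie in a finite $R_\Sigma$-algebra, which has finitely many maximal ideals, all with residue characteristic zero. So for all but finitely many integers $c$, the discriminant of $h+cf$ is a unit in that algebra. Then $h+cf$ splits over $T$, and $h$ splits modulo $x$. This proves the claim.

So the \'etale topos of $T\otimes_Rk(x)$ is that of a profinite set. By \eqref{glob}, all stalks of $i^!\Fp$ over $x$ vanish, as required.
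\end{proof}

\begin{theorem}\label{anyg}
Let $R$ be normal, and let $0\ne g\in R$ be such that every prime of $R[\frac1{pg}]$ is admissible.
\begin{enumerate}
\item $T_g$ is a $(g)^{\frac1{p^\infty}}$-almost Cohen-Macaulay perfectoid extension.
\item If $g=1$, then $T_1$ is Cohen-Macaulay. If in addition $R[\frac1p]$ is Cohen-Macaulay, then $T_1$ is a balanced big Cohen-Macaulay algebra.
\item If $R$ is complete and $d\le4$, then $T_g$ is Cohen-Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): By admissibility and Proposition \ref{sc}, we have $e(T_g,\fP)\ge\hgt\fP$ for all $\fP\not\ni g$. Now apply Corollary \ref{crit}.

(2): The first assertion is a case of (1). For the second, we check the hypothesis of $(\ast)$ over $R$. It holds at the primes containing $p$ by Theorem \ref{depth}. It holds at the other primes because $T_1[\frac1p]$ is flat over $R[\frac1p]$.

(3): We check condition (3) of Proposition \ref{sc}. By normality, only primes of height $3$ containing $g$ need attention. They lie over closed points $x$ of $\Spec R[\frac1p]$. Let $Y=\Spec T_g[\frac1p]$, and let $Z\subset Y$ be the fibre over $x$. In the exact sequence
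$$
H^1(Y\setminus Z,\Fp)\to H^2_Z(Y,\Fp)\to H^2(Y,\Fp),
$$
the first term is zero because $Y\setminus Z$ is normal and contains the simply connected open set $\Spec T_g[\frac1{pg}]$. The last term is zero by (Q3). Hence $H^i_Z(Y,\Fp)=0$ for $i\le2$.

The field $k(x)$ is finite over the fraction field of a coefficient ring of $R$, and $T_g[\frac1p]$ contains an algebraic closure of that fraction field. So $Z$ is a profinite set of algebraically closed points, and the vanishing passes to the stalks. Thus $e(T_g,\fP)\ge3$ for $\fP\in Z$.
\end{proof}

\begin{theorem}\label{someg}
Let $R$ be complete, and let $\Sigma$ be a finite set of regular points of $\Spec R[\frac1p]$. Then there is a nonzero $g\in R$ outside all members of $\Sigma$ such that $R[\frac1{pg}]$ is regular, $T_g$ is a Cohen-Macaulay perfectoid extension, and $H^d_\fm(T_g)\to H^d_\fm(R^+)$ is injective.
\end{theorem}

\begin{proof}
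The ring $R[\frac1p]$ is Jacobson with open regular locus, so we may assume that $\Sigma$ consists of closed points. By Cohen's structure theorem and Lemma \ref{proj}, there is a finite extension $A=V[[y_1,\ldots,y_{d-1}]]\subset R$ that is \'etale over $A[\frac1{ph}]$, where $h\neq0$ does not vanish on the image of $\Sigma$. Take $g$ from Theorem \ref{artin}. The rings $T_g$ formed over $A$ and over $R$ coincide.

By Lemma \ref{lc} (3) and Proposition \ref{sc}, $e(T_g,\fP)=\infty$ if $pg\in\fP$. Otherwise $e(T_g,\fP)=2\hgt\fP$. Both parts of Corollary \ref{crit} now apply.
\end{proof}

\subsection{Sharpness of the dimension bounds}

\begin{example}
Let $R$ be the $p$-th Veronese subring of $\ZZ_p[[x,y,z]]$, so that $d=4$. Let $\fq$ be the prime generated by the monomials of degree $p$. The punctured spectrum of $R_\fq^{sh}$ has a connected $\mu_p$-torsor, so $e(R,\fq)=2<\hgt\fq$. Hence every Cohen-Macaulay perfectoid extension ramifies at $\fq$, although $R$ itself is Cohen-Macaulay.
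\end{example}

The following theorem completes the proof of Main Theorem \ref{M1}.

\begin{theorem}\label{counter}
For every $d\ge5$, there are a normal local domain $R$, finite over a power series ring $A\subset R$ in $d-1$ variables over $\ZZ_p$, and an element $g\in A\setminus pA$ with the following properties. The map $A[\frac1{pg}]\to R[\frac1{pg}]$ is \'etale, but no perfectoid extension that is ind-\'etale over $R[\frac1{pg}]$ is $(p)^{\frac1{p^\infty}}$-almost Cohen-Macaulay.
\end{theorem}

\begin{proof}
Let $C$ be the cone of tensors $\ell_1\otimes\ell_2\otimes\ell_3$ of binary linear forms, that is, the Segre cone over $(\PP^1)^3$. Multiplying the forms gives a finite map from $C$ to the space $\mathbb A^4$ of binary cubics. It is \'etale where the discriminant $g$ is nonzero. On $C$ we have $g=\Delta^2$, where
$$
\Delta=\prod_{i<j}\det(\ell_i,\ell_j)
$$
is a function of degree $2$ with reduced divisor. Let $A\subset R$ be obtained from $C_{\ZZ_p}\times\mathbb A^{d-5}\to\mathbb A^{d-1}_{\ZZ_p}$ by completing at the origin of the special fibre. Let $\fq\subset R$ be the prime of the vertex of $C$, which has height $4$, and put $O=R_\fq^{sh}$.

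The group $PGL_2(\mathbb C)$ acts simply transitively on triples of distinct points of $\PP^1(\mathbb C)$. Over each triple there are two points $\pm c$ of $C(\mathbb C)$ with $\Delta=1$, and $-1\in SL_2(\mathbb C)$ interchanges them. So $\{\Delta=1\}\cong SL_2(\mathbb C)$ is simply connected, and $\Delta$ induces an isomorphism $\pi_1(\{\Delta\ne0\})\cong\pi_1(\mathbb C^\times)$. By homogeneity the same is true in a small ball around the vertex. By the comparison theorem \cite[XVI, 4.1]{SGA4} and (Q4), every connected finite \'etale cover of $O[\frac1\Delta]$ is obtained by adjoining a root of $\Delta$.

Let $T$ be an extension that is ind-\'etale over $R[\frac1{pg}]$, and let $\fP$ lie over $\fq$. The rings $O[\Delta^{1/n}]$ are normal, because $\Delta$ has reduced divisor. So $T^{sh}_\fP\subset\bigcup_nO[\Delta^{1/n}]$, and there is an $O$-algebra map $T_\fP^{sh}\to O/(\Delta)$.

Let $Z\subset\Spec O/(\Delta)$ be the component $\det(\ell_1,\ell_2)=0$, with punctured spectrum $Z^\circ$. The blowup of the closed point of $Z$ is regular. Its exceptional divisor is $\PP^1\times\PP^1$, with conormal bundle $\mathcal O(2,1)$. Restriction to this divisor defines a homomorphism
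$$
\Pic(Z^\circ)\to\ZZ^2/\ZZ(2,1)\cong\ZZ,
$$
which sends the pullback of $\mathcal O(1,0,0)$ to a generator. Since $Z^\circ$ maps to the punctured spectrum of $T_\fP^{sh}$, the pullback of $\mathcal O(1,0,0)$ to the latter is not a $p$-th power. The Kummer sequence now gives $H^3_\fP(\Spec T_\fP^{sh},\mu_p)\ne0$. Hence $e(T,\fP)\le3<\hgt\fP$, and Corollary \ref{crit} concludes.
\end{proof}

\begin{remark}
After enlarging $R$, this obstruction applies to extensions that are not perfectoid as well. Choose a nonzero class in $H^i_\fm(T_g)$ with $i<d$, and a finite normal subextension $R'\subset T_g$ over which it is defined. Every extension of $R'$ that is ind-\'etale over $R'[\frac1{pg}]$ lies in $T_g$. So the class survives in it, and it is not Cohen-Macaulay.
\end{remark}

\begin{Problem}
Let $R$ be complete and normal with $d\ge5$, and let $\fq$ be an admissible singular prime. Is there a Cohen-Macaulay perfectoid extension that is ind-\'etale over $R[\frac1{pg}]$ for some $g\notin\fq$? Theorem \ref{finiteset} gives one that is ind-\'etale over $R_\fq$, but it does not bound the branch locus.
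\end{Problem}

\section{Purity in the absolute integral closure}\label{SecPure}

A ring map $T\to T'$ is pure if and only if every finite system of linear equations over $T$ that is solvable in $T'$ is solvable in $T$. In this section $k$ is a perfect field and $W=W(k)$. We write $\Omega_R$ for the finite module of continuous differentials over $W$.

\begin{lemma}\label{retract}
Let $R$ be complete with residue field $k$, and let $R[\frac1p]$ be regular. Then there are a complete local domain $R_2$, local maps $R\to R_2\to R$ whose composite is the identity, and a finite extension $W[[y_1,\ldots,y_n]]\subset R_2$ that is \'etale after inverting $p$.
\end{lemma}

\begin{proof}
Let $x=(x_1,\ldots,x_n)$ be a column of generators of $\fm$. The module $\Omega_R[\frac1p]$ is projective of rank $d-1$ and is generated by $dx$. So there is an idempotent matrix $\epsilon$ of rank $d-1$ over $R[\frac1p]$ with $\epsilon\,dx=dx$. Choose $\nu$ such that $p^\nu\epsilon$ has entries in $R$.

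The localization of $R[[w_1,\ldots,w_n]]/(p^\nu\epsilon w)$ at $(w)$ is regular of dimension $n-d+1$. Let $R_2$ be the quotient of this ring by the unique minimal prime contained in $(w)$. Then $\dim R_2=n+1$ and $R_2/(w)=R$.

Put $v=x+p^{\nu+1}w$. Differentiating $\epsilon w=0$, we find in $\Omega_{R_2}[\frac1p]$ that
$$
\epsilon\,dv=dx-p^{\nu+1}(d\epsilon)w=(1-pM)\,dx
$$
for a matrix $M$ over $R_2$. So the $dv_i$ generate $\Omega_{R_2}[\frac1p]$. Let $p,z_1,\ldots,z_n$ be a system of parameters of $R_2$, and put $y_i=z_i^{p^N}+pv_i$. For large $N$, we have $dy=p(1+pM')\,dv$ with $M'$ a matrix over $R_2$. Thus $W[[y]]\to R_2$ is finite, injective, and unramified after inverting $p$. As the source is normal and the target is a domain, it is \'etale after inverting $p$.
\end{proof}

\begin{theorem}\label{pure}
Let $R$ be complete and normal with perfect residue field, and let $R[\frac1p]$ be regular. Then $T=T_1$ is pure in $R^+$.
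\end{theorem}

\begin{proof}
\emph{Step 1: Reduction to a power series ring.} Consider a linear system over $T$ that is solvable in $R^+$. Replacing $R$ by a finite normal subextension of $T$, we may assume that the system is defined over $R$. With $R_2$ as in Lemma \ref{retract}, it is solvable in $R_2^+$. The ring $T_1$ formed over $R_2$ equals the one formed over $W[[y]]$. It is ind-\'etale over $R_2[\frac1p]$, so it admits a map to $T$ extending $R_2\to R$. We may therefore assume that $R=A=W[[y_1,\ldots,y_n]]$, and prove purity for this ring.

\emph{Step 2: Tilting.} Put
$$
A_j=A\big[p^{1/p^j},(1+y_1)^{1/p^j},\ldots,(1+y_n)^{1/p^j}\big],\qquad A_\infty=\bigcup_jA_j\subset T.
$$
Each $A_j$ is regular, and $A_\infty$ is a perfectoid extension. Its tilt is the $t$-adic completion of the perfection $A'_\infty$ of $A'=k[[t,u_1,\ldots,u_n]]$, where $t=p^\flat$ and $1+u_i=(1+y_i)^\flat$. Finite \'etale covers of $A_\infty[\frac1p]$ correspond to those of $A'_\infty[\frac1t]$, and the completed integral closures in corresponding covers are related by tilting; see \cite[Proposition 5.4.53]{GR}, \cite[Theorem 7.9]{Sch} and \cite[Corollary 4.10]{NS19}.

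Let $P$ be the integral closure of $A'_\infty$ in the maximal \'etale extension of $A'_\infty[\frac1t]$, and let $B$ be the tilt of $R^+$. We obtain a map $P\to B$ whose reduction modulo $t$ is $T/(p)\to R^+/(p)$.

\emph{Step 3: The map $P\to B$ is pure.} We homogenize the system. Let $L$ be a matrix over $P$, and let $m=(m_0,\ldots,m_r)\in B^{r+1}$ satisfy $m_0=1$ and $Lm=0$. We must find $x\in P^{r+1}$ with $x_0=1$ and $Lx=0$. Replace $A'$ by some $(A')^{1/p^j}$, which is again a power series ring. Then we may assume that the entries of $L$ lie in a finite $A'$-algebra $S\subset P$ that is \'etale after inverting $t$.

By (Q1), the variables of $A'$ form a regular sequence on $B$. So the $\fm_{A'}$-adic completion $\widehat B$ is the completion of a free $A'$-module. Put $D=\widehat B\otimes_{A'}P$. For a vector $\mu$ with entries in $D[\frac1t]$, define its content by
$$
c(\mu)=\{\phi(\mu)\mid\phi\in\Hom_P(D,P)\}.
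$$
We claim that $c(\mu)$ is a finitely generated $P$-module and that $\mu\in c(\mu)D$. Indeed, the coordinates of a vector $b\in\widehat B^q$ span a finitely generated submodule of $(A')^q$. By the Artin-Rees lemma, $b=\sum_l\phi_l(b)\beta_l$ for finitely many coordinate functionals $\phi_l$ and elements $\beta_l\in\widehat B$. Applying this to the elements of $\widehat B$ that occur in $\mu$ gives $\mu=\sum_l\phi_l(\mu)\beta_l$, and the claim follows.

Let $\eta\in D[\frac1t]$ be the image of the diagonal idempotent of $(S\otimes_{A'}S)[\frac1t]$. It is nonzero, since $S\to\widehat B$ is injective and both $S[\frac1t]$ and $\widehat B$ are flat over $A'$. From $\eta=\eta^2$ we get $c(\eta)\subset c(\eta)^2$. So $c(\eta)$ generates the unit ideal of the domain $P[\frac1t]$. Fix $\nu\geq1$ with $t^\nu\eta\in D$ and $t^\nu\in c(\eta)$, and put
$$
\kappa=(p+2)\nu,\qquad N=\kappa+3\nu+3p\nu.
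$$

The ring $B/(t^N)$ is integral over $A'$. After appending entries to $m$ and zero columns to $L$, we may assume that the $m_i$ span a finite $A'$-subalgebra of it. Then
$$
m^{(p)}\equiv Mm\pmod{t^N}
$$
for a matrix $M$ over $A'$ with zeroth row $(1,0,\ldots,0)$, where $(\ )^{(p)}$ denotes the entrywise $p$-th power.

Put $\mu=\eta\,(m\otimes1)$, and let $v_1,\ldots,v_s$ generate $\mathcal V=c(\mu)\subset t^{-\nu}P^{r+1}$. The two actions of $S$ agree on multiples of $\eta$, so $L\mu=0$ and $L\mathcal V=0$. We have $\mu^{(p)}\in\sum_lDv_l^{(p)}$ and $M\mu-\mu^{(p)}\in t^{N-\nu}D^{r+1}$. Applying functionals gives
\begin{equation}\label{stable}
M\mathcal V\subset\sum_lPv_l^{(p)}+t^{N-\nu}P^{r+1}.
\end{equation}

Choose $w_0\in t^{-\nu}\mathcal V$ with zeroth entry $1$, and put $w_l=v_l-(v_l)_0w_0$ for $l\ge1$. Then all $w_l$ lie in $t^{-2\nu}\mathcal V\subset t^{-3\nu}P^{r+1}$, and $\mathcal V\subset t^{-\nu}\sum_lPw_l$. By \eqref{stable} there are $b_{ji}\in t^{-\kappa}P$ with
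$$
Mw_i\equiv\sum_{j=0}^sb_{ji}w_j^{(p)}\pmod{t^{N-3\nu}P^{r+1}}\qquad(0\le i\le s).
$$
Comparing zeroth entries gives $b_{00}\equiv1$ and $b_{0i}\equiv0$ for $i\ge1$, modulo $t^{N-3\nu}P$.

Put $a_0=1$, and consider the following equations in $a_1,\ldots,a_s$:
$$
\Big(a_j^p-\sum_{i=0}^sb_{ji}a_i\Big)^p=t^{pN}a_j\qquad(1\le j\le s).
$$
They define a finite \'etale $P[\frac1t]$-algebra of rank $p^{2s}$, so they have a solution in $P[\frac1t]$. For each valuation ring containing $P$, the equation for an $a_j$ of least value shows that $t^\kappa a_j$ has nonnegative value. Hence all $a_j$ lie in $t^{-\kappa}P$, and $a_j^p-\sum_ib_{ji}a_i\in t^{N-\kappa}P$ for $j\ge1$.

Now put $x=\sum_ia_iw_i$. Then $x_0=1$ and $Lx=0$. By the estimates above and the choice of $N$, the vector $x^{(p)}-Mx$ has entries in $P$. So the entries of $x$ are integral over $P$ and lie in $P$. This proves that $P\to B$ is pure, and hence so is $T/(p)\to R^+/(p)$.

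\emph{Step 4: Lifting purity from characteristic $p$.} Put $Q=R^+/T$, a $p$-torsion free module. By (Q1), $R^+/(p)$ is flat over the regular ring $A/(p)$. By Frobenius, $R^+/(p^{1/p^j})$ is flat over $A_j/(p^{1/p^j})$. By Step 3, the same is true of $T$ and $Q$ in place of $R^+$. It follows that $Q/p^qQ$ is flat over $A_\infty/(p^q)$ for all $q$. Since $T[\frac1p]$ is flat over $A$, it also follows that $T$ is flat over $A$.

Let $Lx=c$ be a system over $T$ with a solution $m$ over $R^+$. Let $T'\subset T$ contain the entries of $L$ and be the normalization of $A_\infty$ in a finite \'etale cover of $A_\infty[\frac1p]$. By almost purity \cite[Theorem 5.2]{DK}, some element of $T'\otimes_{A_\infty}T'$ is killed by the diagonal ideal and maps to $p\in T'$. So multiplication by $p$ on $Q/p^qQ$ factors $T'$-linearly through the flat $T'/(p^q)$-module $T'\otimes_{A_\infty}Q/p^qQ$.

The image of $m$ in $Q$ is killed by $L$. By the equational criterion for flatness, we can write
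$$
pm=Hm'+v,\qquad LH\equiv0\pmod{p^q},
$$
with $H$ a matrix over $T'$, $m'$ a vector over $R^+$, and $v$ a vector over $T$. By Step 3 there are vectors $x'$ and $x$ over $T$ with $px=Hx'+v$. Then $p(Lx-c)=LH(x'-m')$, so $Lx\equiv c\pmod{p^{q-1}}$. Thus the class of $c$ in the cokernel of $L$ over $T$ is divisible by every power of $p$. It is also $p$-power torsion, because the normalized trace splits $T[\frac1p]\to R^+[\frac1p]$.

To conclude that this class is zero, it suffices to show that the $p$-power torsion of the cokernel is bounded. The cokernel is $F\otimes_{R_1}T$, where $R_1\subset T$ is finite over $A$ and \'etale after inverting $p$, and $F$ is a finite $R_1$-module. The $p$-power torsion of $F$ is bounded, so we may assume that $F$ is $p$-torsion free. Some element of $R_1\otimes_AR_1$ is killed by the diagonal ideal and maps to a power $p^h$. So multiplication by $p^h$ on $F\otimes_{R_1}T$ factors through $F\otimes_AT$. The latter is $p$-torsion free because $T$ is flat over $A$. This completes the proof.
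\end{proof}

Some hypothesis on $R[\frac1p]$ is needed in Theorem \ref{pure}. Indeed, if $T_1$ is pure in $R^+$, then it is Cohen-Macaulay by (Q1), so every prime of $R[\frac1p]$ is admissible.

\begin{Problem}
For which complete local domains $R$ is there a nonzero $g$ such that $T_g\to R^+$ is pure? Theorem \ref{someg} gives only injectivity on top local cohomology.
\end{Problem}

\end{document}
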